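\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{frontmatter}

\title{Subexponential cryptanalysis of a self-synchronizing chaotic stream cipher in floating-point arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symbolic sequences of the skew tent map serve as keystreams in a cipher of Kurian and Puthusserypady. Known attacks only estimate the control parameter, and they leave a search that is exponential in the precision $p$. We prove that floating-point rounding exposes the whole parameter in time $2^{O(\sqrt{p\log p})}$. The complete key is also recovered in subexponential time: unconditionally if the shuffler preserves the order of the synchronization bits, and under an explicit regularity hypothesis if it is arbitrary. In double precision, one run of 24 zeros can reduce a search over more than $2^{41}$ parameters to fewer than $2^{27}$.
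\end{abstract}

\end{frontmatter}

\section{Introduction}

Recording on which side of the critical point each iterate falls turns a unimodal map into a bit generator. If the map is public, the output bits reveal the state, and Everett \cite{everett} gives a general attack of this kind. The security of such a generator therefore rests on a secret control parameter. Secret parameters and floating-point arithmetic are both named in \cite{everett} as directions for further work.

Kurian and Puthusserypady \cite{kurian} built a stream cipher on the symbolic sequences of the logistic map and the tent map. Arroyo, Alvarez, Amig\'o and Li \cite{arroyo} showed that a chosen plaintext yields an estimate of the parameter. The reported error is about $10^{-8}$ for the logistic map, using the method of \cite{wu}, and about $10^{-4}$ for the tent map. Order patterns give another statistical estimator \cite{patterns}. In double precision these errors leave roughly $2^{25}$ candidates for the logistic map, but more than $2^{40}$ for the tent map. With $p$-bit arithmetic, statistical estimation of the tent parameter followed by exhaustive search costs $\Omega(2^{2p/3})$ (Sec.~\ref{sec:stat}).

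This paper treats the tent map, for which we know of no earlier subexponential attack. Finite precision appears in \cite{arroyo,patterns} as an obstacle to estimation. We use it to obtain the following results.
\begin{enumerate}
\item The exact parameter of the generator is recovered in time $2^{O(\sqrt{p\log p})}$ (Corollary~\ref{cor:gen}).
\item If the shuffler inserts the synchronization bits at secret positions in their natural order, the whole key is recovered from known random plaintexts in time $2^{O(\sqrt p\log^{3/2}p)}$ (Theorem~\ref{thm:mono}).
\item For an arbitrary shuffler, the zero plaintext of \cite{arroyo} gives the whole key in time $2^{O(\sqrt{p\log p})}$. This requires that certain probabilities stay within a factor $2^{\sqrt{p\log p}}$ of their ideal values, and it excludes a negligible fraction of the parameters (Theorem~\ref{thm:gen}).
\item In double precision, an explicit bound shows how much one long run shrinks the search left by \cite{arroyo} (Proposition~\ref{prop:double}).
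\end{enumerate}
Results 1, 2 and 4 hold for deterministic rounding, with no statistical assumption on the rounding errors.

Several ingredients come from elsewhere. Weaknesses of digitized chaotic maps are studied in \cite{li03,li04}. Mironov \cite{mironov} used the gaps in a floating-point distribution to attack differential privacy. Our lattice is modelled on that of Boneh and Venkatesan for the hidden number problem \cite{bv}, and polynomial approximation followed by lattice reduction is an established way to find integer points near a curve \cite{elkies,slz,bh}. What is new is the relation leaked by a run of zeros, the proof that such relations determine the parameter, and the recovery of the shuffler.

Section~\ref{sec:scheme} describes the cipher and its arithmetic. Section~\ref{sec:design} identifies the leak, Sec.~\ref{sec:attack} turns it into key recovery, and Sec.~\ref{sec:concl} concludes.

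\section{Description of the encryption scheme}\label{sec:scheme}

The tent map is
\begin{equation}\label{eq:tent}
f_\lambda(x)=\begin{cases}x/\lambda,&0\le x<\lambda,\\ (1-x)/(1-\lambda),&\lambda\le x\le1.\end{cases}
\end{equation}
A \emph{float} is a binary floating-point number with a $p$-bit significand. We assume $p\ge8$ and put $u=2^{-p}$. The floats in $[1/2,1]$ are exactly the multiples of $u$ in that interval. The control parameter $\lambda$ is a float in $[1/4,3/4]$, a range that includes all nearly balanced keystreams.

For each message, a fresh seed $x_0$ is drawn uniformly from $\{0,u,\dots,1-u\}$. A public, deterministic, polynomial-time routine computes floats $x_1,x_2,\ldots\in[0,1]$ such that
\begin{equation}\label{eq:model}
|f_\lambda(x_i)-x_{i+1}|\le4u\,x_{i+1}.
\end{equation}
Direct evaluation of \eqref{eq:tent} with rounding to nearest qualifies. It uses at most three roundings, $(1+u)/(1-u)^2\le1+4u$, and monotonicity of rounding keeps the result in $[0,1]$. Nonzero states are at least $u$, so there is no underflow. The symbol $B_i$ is $0$ if $x_i<\lambda$ and $1$ otherwise.

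We follow the formulation of the cipher in \cite{arroyo}. A plaintext $P_0\cdots P_{N-1}$ is encrypted in three steps.
\begin{description}
\item[(1)] The sender computes $B_0\cdots B_{m+N-1}$.
\item[(2)] The pre-ciphertext is $C_k=P_k\oplus B_{m+k}$ for $0\le k<N$.
\item[(3)] A secret injective map $\pi:\{0,\dots,m-1\}\to\{0,\dots,N\}$, the \emph{shuffler}, inserts each synchronization bit $B_i$, $i<m$, after the first $\pi(i)$ bits of the pre-ciphertext.
\end{description}
The key is $(\lambda,\pi)$. We call the $m+N$ ciphertext positions \emph{columns}. The receiver reconstructs $x_0$ from the synchronization bits, so $m$ is chosen with $\max(\lambda,1-\lambda)^m\le u$. We take $N\ge5p$, and in asymptotic statements $m$ and $N$ are polynomially bounded in $p$. Logarithms are binary, and $\|x\|$ is the distance from $x$ to $\Z$.

To \emph{recover} a secret in time $T$ means to produce, in that time, a list containing its exact value. A working key can then be selected by trial decryption of $(p+\log T)/\eta$ further messages. The true key survives. By the union bound, with probability at least $1-2^{-p}$ every survivor decrypts all but a fraction $\eta$ of the messages.

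\section{Design problems}\label{sec:design}

\subsection{Symbolic intervals and statistical estimation}\label{sec:stat}

For a trial parameter $t$, the inverse branches of the map are $\psi_0(x)=tx$ and $\psi_1(x)=1-(1-t)x$. For a word $v=v_0\cdots v_{l-1}$ with $l_0$ zeros, define
\[
\psi_v=\psi_{v_0}\circ\cdots\circ\psi_{v_{l-1}},\qquad F_v(t)=\psi_v(0),\qquad \Pi_v(t)=t^{l_0}(1-t)^{l-l_0}.
\]
The function $F_v$ is an integer polynomial that the attacker can compute from $v$. Since $\psi_v$ is affine with slope $\pm\Pi_v$,
\begin{equation}\label{eq:concat}
F_{vy}=F_v\pm\Pi_vF_y,
\end{equation}
where the sign depends only on $v$. In particular, appending zeros to $v$ does not change $F_v$. Induction on $F_{0y}=tF_y$ and $F_{1y}=1-(1-t)F_y$ gives
\begin{equation}\label{eq:bounds}
0\le F_v\le1\ \text{ and }\ |F_v'|\le5\ \text{ on }[\tfrac15,\tfrac45],\qquad |F_v|\le7\ \text{ within complex distance }\tfrac1{20}\text{ of }[\tfrac15,\tfrac45].
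\end{equation}

At $t=\lambda$, the \emph{symbolic interval} $I_v=\psi_v([0,1])$ has length $\Pi_v(\lambda)$. The intervals of the words of any fixed length tile $[0,1]$. Hence the exact orbit of a uniformly distributed real point has independent symbols, each equal to $0$ with probability $\lambda$. We call this the \emph{ideal source}.

For $T$ ideal bits, two parameters at distance $\varepsilon$ give distributions with relative entropy $O(T\varepsilon^2)$. By Pinsker's inequality, no estimator has worst-case error $o(T^{-1/2})$. Estimating the parameter and then searching the remaining floats thus costs $\Omega(T+2^pT^{-1/2})=\Omega(2^{2p/3})$.

\subsection{Leakage through the floating-point grid}

A state close to $1$ is a multiple of $u$. Its next iterates are close to $0$, where floats are much denser, so they are computed with very small absolute errors. The later symbols therefore locate the state far more accurately than the spacing of its grid. Such a passage is visible in the keystream as the word $\mu=10^r$, a one followed by $r$ zeros.

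\begin{lemma}\label{lem:leak}
Let $v=B_i\cdots B_{i+l-1}$.
\begin{description}
\item[(a)] The distance from $x_i$ to $I_v$ is at most $12u$.
\item[(b)] If $v$ begins with $\mu=10^r$, where $1\le r\le p$, then $x_i\in u\Z$ and
\[
|x_i-F_v(\lambda)|\le(5r+17)\,\Pi_\mu(\lambda)\,u+\Pi_v(\lambda).
\]
\end{description}
\end{lemma}

\begin{proof}
Put $e_j=f_\lambda(x_{i+j-1})-x_{i+j}$, so that $x_{i+j-1}=\psi_{B_{i+j-1}}(x_{i+j}+e_j)$. Write $v|j$ for the prefix of length $j$. Then
\[
x_i=\psi_v(x_{i+l})+\sum_{j=1}^{l}\pm\Pi_{v|j}(\lambda)\,e_j.
\]
The sum has absolute value at most $4u\sum_{j\ge1}(3/4)^j=12u$, which proves (a).

In case (b), \eqref{eq:model} gives $x_{i+j}\le\lambda(1+4u)x_{i+j+1}$ for $1\le j\le r$. Hence $x_{i+j}\le(\lambda(1+4u))^{r+1-j}$ for $1\le j\le r+1$. For these $j$ we have $\Pi_{v|j}(\lambda)=(1-\lambda)\lambda^{j-1}$ and $|e_j|\le4ux_{i+j}$. Each of the first $r+1$ terms is therefore at most $4u(1+4u)^r\Pi_\mu(\lambda)\le5u\Pi_\mu(\lambda)$ in absolute value. The other terms contribute at most $12u\Pi_\mu(\lambda)$, and $|\psi_v(x_{i+l})-F_v(\lambda)|\le\Pi_v(\lambda)$. Finally, $1-x_i\le(1-\lambda)\lambda(1+4u)^2<1/2$, so the float $x_i$ is a multiple of $u$.
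\end{proof}

Part (b) says that the known polynomial $2^pF_v$ is nearly an integer at the secret parameter. Part (a) controls the first symbols of an orbit. A seed in $I_v$ at distance more than $12u$ from its endpoints must produce $v$, and a seed at distance more than $12u$ from $I_v$ cannot. Counting seeds gives
\begin{equation}\label{eq:seed}
\bigl|\Pr(B_0\cdots B_{l-1}=v)-\Pi_v(\lambda)\bigr|\le25u.
\end{equation}

\subsection{Key space in double precision}

\begin{proposition}\label{prop:double}
Let $p=53$, and let $J\subset[0.45,0.55]$ be a closed interval containing $\lambda$. Suppose that the keystream contains $v=\mu y$, where $\mu=10^r$, $20\le r\le40$, and $y$ is a word of length $64$ beginning with $1$. Then $v$ determines a list of at most
\[
30\Bigl(2.3\,r\,2^{53}\,|J|\max_J\Pi_\mu+2\Bigr)
\]
floats that contains $\lambda$.
\end{proposition}

\begin{proof}
Let $\Phi=2^p(1-F_v)=2^p\Pi_\mu F_y$. We list the floats $t\in J$ with $\|\Phi(t)\|\le(5r+18)\Pi_\mu(t)$. Since $0.55^{64}<u$, Lemma~\ref{lem:leak}(b) puts $\lambda$ in the list.

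On $J$ we have $t\le F_y\le1$, and the induction behind \eqref{eq:bounds} gives $|F_y'|\le1/0.45$. From
\[
\Phi'=2^p\Pi_\mu\Bigl[\Bigl(\frac rt-\frac1{1-t}\Bigr)F_y+F_y'\Bigr]
\]
we obtain $(r-4)2^p\Pi_\mu\le\Phi'\le2.3\,r\,2^p\Pi_\mu$. The upper bound leaves at most $2.3\,r\,2^p|J|\max_J\Pi_\mu+2$ values for the integer $z$ nearest to $\Phi(t)$.

Suppose that $t<t'$ are listed with the same $z$. As $\Pi_\mu$ increases on $J$, we have $\Phi(t')-\Phi(t)\le(10r+36)\Pi_\mu(t')$. If $t'-t\ge15u$, integrating over $[t'-15u,t']$ gives the lower bound $15(r-4)(1-10^{-12})\Pi_\mu(t')$. This is a contradiction for $r\ge20$. Floats in $J$ are at least $u/2$ apart, so each $z$ contributes at most $30$ of them.
\end{proof}

Since $\Phi$ is increasing, the list is built with one bisection for each $z$. Each candidate comes with a state, $1-zu$, from which the following keystream can be regenerated and compared with the observed one.

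For example, $J=[0.4989,0.4991]$ corresponds to the error $10^{-4}$ of \cite{arroyo} and contains more than $2^{41}$ floats. With $r=24$ we have $\Pi_\mu\le2^{-25}$ on $J$, which leaves fewer than $2^{22}$ values of $z$ and fewer than $2^{27}$ candidates. The ideal source produces a run at least this long about once in $2^{25}$ bits. That is also about the length at which the standard deviation of the frequency estimate reaches $10^{-4}$. The zero plaintext exposes $v$ unless an inserted bit interrupts it, which for a uniformly random shuffler has probability at most $104m/(N+1)$.

\section{Problems derived from the floating-point dynamics of the tent map}\label{sec:attack}

We now combine many runs. Let $\kappa$ be an integer with $\sqrt{p\log p}\le\kappa\le p/\log p$. Let $K$ be an absolute constant, a positive multiple of $12$ that is fixed in Lemma~\ref{lem:ball}. Set
\[
r=K\kappa,\quad L=5p,\quad \alpha=2^{-r/3},\quad \Gamma=2^{r/12},\quad d=\lceil2p/r\rceil,\quad n=\lceil4pd/\kappa\rceil.
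\]
Throughout this section $p$ is sufficiently large. Note that $\log p=o(\kappa)$, $r=o(p)$ and $n+d=O(p/\log p)$.

A word $v$ is \emph{marked} if it begins with $\mu=10^r$. It is \emph{resolved} if $\Pi_v(\lambda)\le\alpha u/2$. Every word of length at least $L$ is resolved, because $(3/4)^L\le u^2$. By Lemma~\ref{lem:leak}(b), a marked and resolved word $v$ that starts at time $i$ satisfies
\begin{equation}\label{eq:leak}
2^px_i\in\Z,\qquad|2^px_i-2^pF_v(\lambda)|\le\alpha.
\end{equation}

We call time $i$ \emph{regular} if, over the choice of the seed,
\begin{description}
\item[(A)] $\Pr(x_i\in I)\le2^\kappa u$ for every interval $I$ of length $u$, and
\item[(B)] $\Pr(B_i\cdots B_{i+r}=\mu)\ge2^{-\kappa}\lambda^r$.
\end{description}
Time $0$ is always regular: (A) is immediate, and (B) follows from \eqref{eq:seed}.

\subsection{Recovery of the control parameter from symbolic sequences}

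\subsubsection{The procedure}

We use the following known result. Given a rational lattice of rank $D$, a rational target and an integer $\beta\ge2$, one can find a lattice vector whose distance to the target is at most $\gamma=D^{3/2}\beta^{O(D/\beta)}$ times the minimum. The running time is $2^{O(\beta)}$ times a polynomial in the input size. Indeed, slide reduction \cite[Theorem 1.1]{slide} with the exact algorithm of \cite{mv} approximates shortest vectors within $\gamma_0=\beta^{O(D/\beta)}$, and closest vectors can then be approximated within $D^{3/2}\gamma_0^2$ \cite{kannan,dh}.

With $D=n+d$ and $\beta=\kappa$ we get $\log\gamma=O(\log p+p/\kappa)=o(\kappa)$. Therefore
\begin{equation}\label{eq:gamma}
2(\gamma+1)\sqrt D\le\Gamma.
\end{equation}

The input consists of marked and resolved words $v_1,\dots,v_n$ of length at most $L$. For each multiple $t_0$ of $2^{-r-1}$ in $[1/4,3/4]$, set $\delta=2^{-r}$ and repeat the following steps while $\delta\ge2^{3r}u$.
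\begin{enumerate}
\item Compute $c_{jk}=2^p\delta^kF_{v_j}^{(k)}(t_0)/k!$ for $1\le j\le n$ and $0\le k\le d$.
\item Form the lattice of the vectors
\[
\Bigl(\alpha\xi_1,\dots,\alpha\xi_d,\ \sum_{k=1}^dc_{1k}\xi_k-z_1,\dots,\sum_{k=1}^dc_{nk}\xi_k-z_n\Bigr),\qquad\xi\in(u^2\Z)^d,\ z\in\Z^n.
\]
Find a $\gamma$-approximate closest vector to $(0,\dots,0,-c_{10},\dots,-c_{n0})$, and let $(\hat\xi,\hat z)$ be its coefficients.
\item Replace $t_0$ by the multiple of $\delta/4$ nearest to $t_0+\delta\hat\xi_1$, and then halve $\delta$. Abandon this starting point if $t_0\notin[1/5,4/5]$.
\end{enumerate}
When the loop ends, list the floats of $[1/4,3/4]$ within $\delta$ of $t_0$. All the numbers involved have polynomially many bits, so the total time is $2^{O(\kappa)}$.

\subsubsection{Exclusion of false solutions}

The lattice treats the powers of $(\lambda-t_0)/\delta$ as independent unknowns. We must show that this creates no solution with a wrong first coordinate. The coefficients $c_{jk}$ are neither uniform nor independent, so the usual analysis of the hidden number problem does not apply. As a function of the point coded by $v$, the derivative $F_v'$ is of Takagi type (compare \cite{hy}). We bound its concentration modulo one by a porosity argument.

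Fix $\delta$, $t_0$ and $w\in\mathbb R^d$ with
\begin{equation}\label{eq:adm}
2^{3r}u\le\delta\le2^{-r},\qquad|t_0-\lambda|\le\delta,\qquad|w_1|\ge\tfrac18,\qquad\max_k|w_k|\le\Gamma.
\end{equation}
For a polynomial $G$, put $\ell(G)=2^p\sum_{k=1}^dw_k\delta^kG^{(k)}(t_0)/k!$. A marked word $v$ of length $L$ is \emph{bad} if $\|\ell(F_v)\|\le\Gamma\alpha$.

\begin{lemma}\label{lem:ball}
If the absolute constant $K$ is large enough, there is a set $S$ of words such that every bad word has a prefix in $S$, every $s\in S$ has $\Pi_s(\lambda)\ge u$, and
\[
\sum_{s\in S}\Pi_s(\lambda)\le2^{-4\kappa}\lambda^r.
\]
\end{lemma}

\begin{proof}
For a word $s$, write $A_s=2^p|w_1|\delta\,\Pi_s(t_0)$.

\emph{Step 1: the first derivative dominates.} Let $|sy|\le L$. On the complex disc $|t-t_0|\le1/(5L)$ we have $|\Pi_s(t)|\le(1+1/L)^L\Pi_s(t_0)$. By \eqref{eq:bounds}, $|\Pi_sF_y|\le21\Pi_s(t_0)$ there. Cauchy's estimate bounds the terms of $\ell(\Pi_sF_y)$ with $k\ge2$ by a total of
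\[
21\cdot2^p\,\Gamma\,\Pi_s(t_0)\sum_{k\ge2}(5L\delta)^k=O(\Gamma L^2\delta)\,A_s\le A_s/100.
\]
Put $\sigma=\Pi_s'(t_0)/\Pi_s(t_0)$, so that $|\sigma|\le5L$, and put $V(y)=\sigma F_y(t_0)+F_y'(t_0)$. Then \eqref{eq:concat} gives
\begin{equation}\label{eq:local}
\ell(F_{sy})=\ell(F_s)\pm A_s\bigl(V(y)+\varepsilon_y\bigr),\qquad|\varepsilon_y|\le\tfrac1{100},
\end{equation}
with a sign that does not depend on $y$.

\emph{Step 2: one continuation is excluded.} Let $h=50$. Suppose that $s$ is marked, that $|s|+h\le L$, and that
\begin{equation}\label{eq:active}
10\Gamma\alpha\le A_s\le1/(12L).
\end{equation}
We claim that there is a block $a$ of length $h$ such that no bad word begins with $sa$.

The blocks $a_1=0^h$, $a_2=10^{h-1}$ and $a_3=010^{h-2}$ have polynomials $0$, $1$ and $t$. Hence
\[
V(a_1)=0,\qquad V(a_2)=\sigma,\qquad V(a_3)=\sigma t_0+1.
\]
Take $a_*=a_2$ if $|\sigma|\ge1/2$, and $a_*=a_3$ otherwise. In both cases $|V(a_*)|\ge(|\sigma|+1)/3$. For every block $a$ of length $h$ and every word $y$, \eqref{eq:concat} and \eqref{eq:bounds} give
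\[
|V(ay)-V(a)|\le(4/5)^h(|\sigma|+5h+5)\le(|\sigma|+1)/100.
\]
Also, any two values of $V$ differ by at most $|\sigma|+10$. By \eqref{eq:local} and \eqref{eq:active}, any words $v=sa_1y$ and $v'=sa_*y'$ of length $L$ satisfy
\[
2\Gamma\alpha<A_s/4\le|\ell(F_v)-\ell(F_{v'})|\le6LA_s\le1/2.
\]
They cannot both be bad. This holds for all $y$ and $y'$, so one of $sa_1$ and $sa_*$ has no bad extension.

\emph{Step 3: the exclusion is repeated.} Appending a symbol multiplies $A_s$ by a number in $[1/5,4/5]$, and $A_\mu\ge2^{3r}5^{-r-1}/8>1$. Let $S_0$ consist of the extensions of $\mu$ at which $A_s$ first becomes at most $1/(12L)$. These words have $A_s>1/(60L)$. Their intervals tile $I_\mu$, so their weights $\Pi_s(\lambda)$ sum to at most $\lambda^r$.

To form $S_{j+1}$, extend each word of $S_j$ by every block of length $h$ except the one given by Step 2. Do this $R=\lfloor r/(12h)\rfloor$ times. Any extension $s$ of a word of $S_0$ by at most $Rh$ symbols has
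\[
A_s\ge5^{-r/12}/(60L)\ge10\cdot2^{-r/4}=10\Gamma\alpha.
\]
It follows that $\Pi_s(t_0)\ge10u\alpha/\delta\ge10u$, and hence $|s|<4p$. Thus Step 2 applies in every round. Moreover, $\Pi_s(\lambda)\ge(1-5\delta)^L\Pi_s(t_0)\ge u$.

Every bad word has a prefix in $S=S_R$, and each round multiplies the total weight by at most $1-4^{-h}$. Since $r=K\kappa$, a large absolute constant $K$ makes $(1-4^{-h})^R\le2^{-4\kappa}$.
\end{proof}

\begin{proposition}\label{prop:param}
Let time $i$ be regular. Let $W_1,\dots,W_n$ be independent copies of $B_i\cdots B_{i+L-1}$, conditioned on being marked. With probability at least $1-2^{-p}$, the procedure lists $\lambda$ whenever each $v_j$ is a resolved prefix of $W_j$.
\end{proposition}

\begin{proof}
Fix $(\delta,t_0,w)$ satisfying \eqref{eq:adm}, and take $S$ from Lemma~\ref{lem:ball}. By Lemma~\ref{lem:leak}(a) and (A), a word $s\in S$ starts at time $i$ with probability at most $2^\kappa(\Pi_s(\lambda)+25u)\le26\cdot2^\kappa\Pi_s(\lambda)$. Summing over $S$ and using (B),
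\[
\Pr(W_j\text{ has a prefix in }S)\le26\cdot2^{-2\kappa}\le2^{-\kappa}.
\]
If $\|\ell(F_{v_j})\|\le\Gamma\alpha$, then $v_j$ padded with zeros to length $L$ is bad, so the padded word has a prefix $s\in S$. Since $\Pi_s(\lambda)\ge u>\Pi_{v_j}(\lambda)$, the word $s$ is a prefix of $v_j$ and hence of $W_j$.

Now restrict $\delta$ to powers of two, $t_0$ to $(\delta/2)\Z$, and $w$ to $(u^2\Z)^d$. At most $5p\,2^{3pd}$ such triples satisfy \eqref{eq:adm}. Outside an event of probability $5p\,2^{3pd-\kappa n}\le2^{-p}$, none of them satisfies
\begin{equation}\label{eq:false}
\|\ell(F_{v_j})\|\le\Gamma\alpha\qquad\text{for all }j.
\end{equation}
Assume that this is so. Some starting point has $|t_0-\lambda|\le\delta$, and it suffices to show that each iteration preserves this inequality.

Let $\tau=(\lambda-t_0)/\delta\in[-1,1]$, and let $\xi_k$ be the multiple of $u^2$ nearest to $\tau^k$. By \eqref{eq:bounds}, the $k$th Taylor coefficient of $F_{v_j}$ at $t_0$ is at most $7\cdot20^k$ in absolute value. Therefore
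\[
\Bigl|2^pF_{v_j}(\lambda)-c_{j0}-\sum_{k=1}^dc_{jk}\xi_k\Bigr|\le14\cdot2^p(20\delta)^{d+1}+u\le\alpha.
\]
By \eqref{eq:leak}, there is a $z\in\Z^n$ for which the lattice vector with coefficients $(\xi,z)$ is within $2\alpha\sqrt D$ of the target. By \eqref{eq:gamma}, this vector is within $\Gamma\alpha$ of the one found by the procedure.

It follows that $w=\hat\xi-\xi$ satisfies $\max_k|w_k|\le\Gamma$ and \eqref{eq:false}. Hence $|w_1|<1/8$. The new centre is within $\delta(1/8+u^2)+\delta/8<\delta/2$ of $\lambda$, as required.
\end{proof}

At a regular time, $2^{3r}$ independent orbits give at least $2^{r-\kappa}$ marked words on average. By Chernoff's bound they give at least $p\ge n$ of them, except with probability below $2^{-p}$. Since time $0$ is always regular, we obtain a result with no hypothesis on the orbits beyond \eqref{eq:model}.

\begin{corollary}\label{cor:gen}
For every float $\lambda\in[1/4,3/4]$, the first $5p$ symbols of $2^{O(\sqrt{p\log p})}$ independently seeded orbits suffice to recover $\lambda$ in time $2^{O(\sqrt{p\log p})}$, with probability $1-O(2^{-p})$.
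\end{corollary}

\subsection{Recovery of an order-preserving shuffler}

In the cipher, the first symbols of the orbit are scattered through the ciphertext. Random plaintexts make most of them visible, because every pre-ciphertext column is then exactly unbiased.

\begin{theorem}\label{thm:mono}
Let $\pi$ be increasing, and let $|\lambda-1/2|\ge2^{-\sqrt p}$. Given $2^{O(\sqrt{p\log p})}$ independent uniformly random plaintexts and their ciphertexts, the key $(\lambda,\pi)$ is recovered in time $2^{O(\sqrt p\log^{3/2}p)}$, with probability $1-O(p^{-2})$.
\end{theorem}

\begin{proof}
Take $\kappa=\lceil\sqrt{p\log p}\,\rceil$ and use $2^{3r}$ messages. Put $b=|\lambda-1/2|\ge2^{-\kappa}$, let $H$ be the binary entropy of $\lambda$, and let $l=\lfloor(p-3r)/H\rfloor\le2p$. Since $H\ge-\log\max(\lambda,1-\lambda)$, the choice of $m$ gives $l\le m$.

Call a word $y$ of length $l$ \emph{typical} if $|\log\Pi_y(\lambda)+lH|\le8\kappa$. For the ideal source, $-\log\Pi_y(\lambda)$ is a sum of $l$ independent variables. Each has mean $H$ and range $|\log(\lambda/(1-\lambda))|\le8b$. By Hoeffding's inequality, the atypical words have ideal probability at most $2\exp(-\kappa^2/(pb^2))\le b/p^3$. As $r\ge12\kappa$, a typical word satisfies
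\begin{equation}\label{eq:typ}
2^{2\kappa}u\le\Pi_{\mu y}(\lambda)\le\Pi_y(\lambda)\le2^{4r}u.
\end{equation}

\emph{The first $l$ symbols.} By \eqref{eq:seed} and \eqref{eq:typ}, the law of $B_0\cdots B_{l-1}$ is within total variation distance $b/p^3+25\cdot2^{-2\kappa}\le b/4$ of the ideal law. The mean of each of these symbols thus differs from $1/2$ by at least $3b/4$. Select the columns whose empirical mean differs from $1/2$ by at least $2^{-\kappa-1}$. Except with probability below $2^{-p}$, all empirical means are accurate to within $2^{-\kappa-2}$. The selection then includes the columns of $B_0,\dots,B_{l-1}$ and no pre-ciphertext column. Since $\pi$ is increasing, the first $l$ selected columns hold $B_0,\dots,B_{l-1}$ in order.

\emph{The parameter.} Guess $l$ and the columns of the next $14r$ symbols. There are at most $2p(m+N)^{14r}=2^{O(\kappa\log p)}$ guesses. A symbol $B_i$ with $i\ge m$ is read by adding $P_{i-m}$ to its column. The correct guess reveals the first $l+14r\le L$ symbols of every orbit.

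By \eqref{eq:seed} and \eqref{eq:typ}, an orbit begins with $\mu y$ for some typical $y$ with probability at least $\Pi_\mu(\lambda)(1-p^{-3})(1-25\cdot2^{-2\kappa})$. It begins with $\mu$ with probability at most $\Pi_\mu(\lambda)+25u$. So a marked orbit has a typical $y$ with conditional probability $1-O(p^{-3})$. In that case its first $l+14r$ symbols form a resolved word, since $2^{4r}u(3/4)^{12r}\le\alpha u/2$. With probability $1-O(p^{-2})$ this holds for each of the first $p$ marked messages. Proposition~\ref{prop:param}, applied at time $0$ to the first $n$ of them, gives a list containing $\lambda$.

\emph{The remaining columns.} Try every listed parameter. For the true one, \eqref{eq:leak} identifies the seed of each of these $p$ messages as the multiple of $u$ nearest to $F_v(\lambda)$. The attacker can then recompute their pre-ciphertexts. Given the seeds, all pre-ciphertext bits are independent and uniform. A column other than that of $C_k$ therefore agrees with $C_k$ in all $p$ messages with probability $2^{-p}$. By the union bound, comparison locates every $C_k$, except with probability $(m+N)^22^{-p}$. The other columns hold the synchronization bits in order, which determines $\pi$.
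\end{proof}

\subsection{Recovery of an arbitrary shuffler}

If the order of the synchronization bits is secret, we take the marked words from the keystream instead. The bound \eqref{eq:seed} says nothing useful at such late times, so we need a hypothesis. Call $\lambda$ \emph{$\kappa$-regular} for the given routine if (A) holds at all times $i<m+N$ and
\begin{description}
\item[(C)] $\Pr(B_j=1,\ B_i\cdots B_{i+r+1}=10^{r+1})\ge2^{-\kappa}\lambda^r$ whenever all the indices lie in $[0,m+N)$ and $j\notin\{i+1,\dots,i+r+1\}$.
\end{description}
The case $j=i$ implies (B). For the ideal source, the probability in (A) is at most $u$ and that in (C) is at least $\lambda^r/32$. The hypothesis thus tolerates digital degradation by a superpolynomial factor. We do not prove it for any particular routine. It fails under rounding to nearest at $\lambda=1/2$, where every orbit collapses to $0$ \cite{li04}.

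\begin{theorem}\label{thm:gen}
Let $\lambda$ be $\kappa$-regular, let $\pi$ be arbitrary, and let $N\ge5p(m+1)$. From $2^{O(\kappa)}$ encryptions of the zero plaintext, $\lambda$ is recovered in time $2^{O(\kappa)}$ with probability $1-O(2^{-p})$. The whole key $(\lambda,\pi)$ is recovered within the same bounds if
\begin{equation}\label{eq:dioph}
\|q\lambda\|>4\alpha\qquad\text{for all integers }1\le q<Q=2^{2\kappa+3}.
\end{equation}
Condition \eqref{eq:dioph} excludes at most a fraction $2^{-\kappa}$ of the floats in $[1/4,3/4]$.
\end{theorem}

\begin{proof}
Use $2^{3r}$ messages. With the zero plaintext, every column holds a symbol $B_i$. The insertions cut the keystream into at most $m+1$ blocks. Hence some $L$ consecutive columns hold $B_{i_0},\dots,B_{i_0+L-1}$, with $i_0\ge m$. Guess $i_0$ and the first of these columns. For the correct guess, Proposition~\ref{prop:param} at time $i_0$ lists $\lambda$.

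Now try each listed parameter, and consider the true one. We find the column of $B_i$ for $i=i_0-1,\dots,1$ in turn. At step $i$, the word $W=B_{i+1}\cdots B_{i+L}$ is known in every message. Say that a message \emph{refutes} an unassigned column if that column holds $1$, the word $W$ begins with $0^r$, and $\|2^pF_{1W}(\lambda)\|>\alpha$. By \eqref{eq:leak}, the column of $B_i$ is never refuted.

Any other unassigned column holds some $B_j$ with $j<i$ or $j\ge i_0+L$. By (C), the event
\[
E=\{B_j=1,\ B_{i-1}\cdots B_{i+r}=10^{r+1}\}
\]
has probability at least $2^{-\kappa}\lambda^r$. On $E$, put $Y=2^p(1-\lambda)F_W(\lambda)\in[0,2^p\lambda^r]$. Then
\[
2^pF_{1W}(\lambda)=2^p-Y,\qquad2^pF_{10W}(\lambda)=2^p-\lambda Y.
\]
If the message does not refute the column, then $|Y-z|\le\alpha$ for some integer $z$. Applying \eqref{eq:leak} to $10W$ at time $i-1$ gives
\[
|2^p(1-x_{i-1})-\lambda z|\le2\alpha.
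\]
Thus $\|\lambda z\|\le2\alpha$, and $z$ determines $x_{i-1}$. By \eqref{eq:dioph}, distinct integers with $\|\lambda z\|\le2\alpha$ differ by at least $Q$. So $x_{i-1}$ lies in a fixed set of at most $2^p\lambda^r/Q+2$ points. By (A), this has probability at most
\[
2^\kappa(\lambda^r/Q+2u)\le2^{-\kappa-1}\lambda^r.
\]

Each message therefore refutes the wrong column with probability at least $2^{-\kappa-1}4^{-r}$. The chance that some wrong column survives at some step is at most $(m+N)^2\exp(-2^{r-\kappa-1})\le2^{-p}$. Guesses for which some step has no unique survivor are abandoned. Finally, try each remaining column for $B_0$. The columns of $B_0,\dots,B_{m-1}$ determine $\pi$.

It remains to count the exceptions. For each $q$, the parameters with $\|q\lambda\|\le4\alpha$ lie in at most $q+1$ intervals of length $8\alpha/q$. These contain at most $32\alpha/u+q+1$ of the at least $1/(2u)$ floats in $[1/4,3/4]$. Since $\alpha\le2^{-4\kappa}$, the excluded fraction is at most $Q(64\alpha+2Qu)\le2^{-\kappa}$.
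\end{proof}

\section{Conclusions}\label{sec:concl}

In floating-point arithmetic, each long run of zeros in a symbolic sequence of the tent map gives a polynomial that is nearly an integer at the secret parameter. These relations replace the approximate estimate and exponential search of \cite{arroyo} with exact recovery in subexponential time. The recovery is unconditional for the generator and, outside a negligible neighbourhood of $\lambda=1/2$, for the cipher with an order-preserving shuffler. Increasing the precision of these implementations therefore does not give exponential security.

For arbitrary shufflers the result depends on hypotheses (A) and (C). The constant $K$ is very large and has not been optimized, so our only numerical claim for double precision is Proposition~\ref{prop:double}. The analysis does not cover the logistic map or fixed-point arithmetic.

\end{document}
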